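\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amsthm,amssymb}
\newtheorem{prop}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\numberwithin{equation}{section}
\newcommand{\A}{{\sf A}}
\newcommand{\B}{{\sf B}}
\newcommand{\vac}{{\rm vac}}

\begin{document}

\begin{center}
{\LARGE\bf Optimal circuit depth for the evolution\\[1ex] of lattice Hamiltonians at short times}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
We consider nearest-neighbor quantum circuits that simulate finite-range Hamiltonians on a cubic lattice of $n$ sites. At fixed time and accuracy, the known bounds on their depth are $O(\log n)$ and $\Omega(\log n/\log\log n)$. We show that the lower bound is attained for every such Hamiltonian in every dimension. More generally, for time $t\ge1$, error $\varepsilon$ and any fixed $\eta>0$, we construct a circuit of depth $O(\Lambda/\log\Lambda+t\Lambda^{\eta})$, where $\Lambda=\log(nt/\varepsilon)$. It uses a bounded number of qubits per site. We also prove that this depth is optimal for $t\le\Lambda^{1-\eta}$.
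\end{abstract}

\section{Introduction}

A lattice system with short-range interactions evolves at all of its sites at once, and information travels through it with a bounded velocity \cite{LR72}. One therefore expects a quantum circuit to reproduce this evolution in a depth that barely depends on the size of the system. The circuit has a sharp light cone, however, while the Hamiltonian evolution has small tails. On $n$ sites these tails add up, and the depth has to grow with $n$. The problem is to find the exact rate of this growth.

Product formulas \cite{Llo96,Suz91} give the depth $t(nt/\varepsilon)^{o(1)}$ for time $t$ and error $\varepsilon$ \cite{CS19}. Haah, Hastings, Kothari and Low \cite{HHKL} reduced it to $t\,{\rm polylog}(nt/\varepsilon)$ by cutting the evolution into blocks, along the lines of \cite{Osb06}. A polylogarithmic overhead without ancillas was obtained in \cite{MDK26}. The work closest to ours is that of Shen, Wu, Yao, Yuan and Zhang \cite{SWYYZ26}. They reached the depth $O(t\log(nt/\varepsilon))$ in any fixed dimension. They also proved that uniform XXZ Hamiltonians require depth $\Omega(\log n/\log\log n)$ at fixed time and small fixed error. This left a gap of order $\log\log n$ even at fixed time.

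In the query model the dependence on precision is understood. It is $\log(1/\varepsilon)/\log\log(1/\varepsilon)$ at fixed time, and time and precision contribute additively \cite{BCCKS14,LC17}. These results do not give shallow circuits, because one query to a lattice Hamiltonian already involves the whole lattice.

In this paper we close the gap. With $\Lambda=\log(nt/\varepsilon)$, we obtain the depth $O(\Lambda/\log\Lambda+t\Lambda^\eta)$ for any fixed $\eta>0$. This improves the bound $O(t\Lambda)$ for all $t\ge1$. It is optimal for $t\le\Lambda^{1-\eta}$. We do not claim optimality at longer times.

Our starting point is a product formula whose error is corrected by a linear combination of operators \cite{CW12,BCCKS15}. Such corrections of the Trotter error were studied in \cite{ZSJZ25}, and a common correction of many steps of a quantum walk was used in \cite{BN16}. Two further ingredients give the optimal depth.

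The first is a product formula whose gates and inverse gates are polynomial in time. These gates are slightly non-unitary. In exchange, the generator of the error is exactly a finite sum of powers of time with strictly local coefficients. Hence no time variable has to be stored.

The second is a way to share the corrections among the time steps. We use $d$ steps and allow $d$ corrections in total, distributed among the steps in all possible ways. The sum over these distributions is a matrix element of a product of $2d$ operators. Each of them crosses a block of linear size $O(d)$ as a wave front. The fronts follow each other closely, so their total depth is $O(d)$ instead of $O(d^2)$.

The paper is organized as follows. Section~\ref{S-back} describes the model and the two known results that we need. Section~\ref{S-main} contains the statements. The upper bound is derived in section~\ref{S-upper}, and the lower bound in section~\ref{S-lower}. The auxiliary lemmas on circuits are proved in the appendices.

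\section{General background\label{S-back}}

\subsection{The model}

Let $\mathcal L=\{0,\dots,L-1\}^D$ and $n=L^D$. Every site carries one system qubit. We consider time-independent Hamiltonians
\begin{equation}\label{H}
H=\sum_{x\in\mathcal L}h_x,\qquad h_x=h_x^\dagger,\qquad \|h_x\|\le1,
\end{equation}
where $h_x$ acts on the set $X_x$ of sites at distance at most $a$ from $x$. The dimension $D$ and the range $a\ge1$ are fixed. We do not assume translation invariance.

A circuit may use ancilla qubits placed at the sites of $\mathcal L$ and initialized in the state $|0\rangle$. An \emph{elementary gate} is an arbitrary unitary on two qubits that lie at the same site or at adjacent sites. The depth is the number of layers of elementary gates acting on disjoint qubits. A circuit $\mathcal C$ \emph{simulates} a unitary $U$ with error $\varepsilon$ if
\begin{equation}\label{sim}
\bigl\|\mathcal C(\psi\otimes|0\rangle)-U\psi\otimes|0\rangle\bigr\|\le\varepsilon
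\end{equation}
for all unit vectors $\psi$. This is a bound on an operator norm. Therefore the errors add when circuits are composed, also when they reuse the same ancillas.

\subsection{Notations}

Distances and diameters refer to the maximum norm. A \emph{box} $Q$ is a product of intervals, and $|Q|$ is the number of its sites. We denote by $H_Q$ the sum of the terms $h_x$ with $X_x\subset Q$.

The words ``bounded'' and $O(\cdot)$, and the letter $C$, refer to constants that depend only on $D$, $a$ and $\eta$. The value of $C$ may change from line to line. We write $\sigma^+=|1\rangle\langle0|$ and $\sigma^-=|0\rangle\langle1|$.

In intermediate formulas a \emph{gate} is any operator on a set of sites of bounded diameter. It need not be unitary. Gates in one layer act on disjoint sets of sites. A \emph{contraction} is an operator of norm at most one.

\subsection{Product formulas and the Lieb--Robinson bound}

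We use Suzuki's theorem \cite{Suz91} in the following form. For all positive integers $m$ and $p$ there is a finite sequence of indices $c_\nu\in\{1,\dots,m\}$ and real numbers $a_\nu$ such that, for arbitrary matrices $Y_1,\dots,Y_m$,
\begin{equation}\label{Suz}
\prod_\nu e^{a_\nu sY_{c_\nu}}=e^{s(Y_1+\dots+Y_m)}\pmod{s^{p+1}}
\end{equation}
as power series in $s$.

We also use the Lieb--Robinson bound as given in \cite[Lemma~5]{HHKL}. There is a constant $\zeta=\zeta(D,a)$ with the following property. Let $K$ be a sum of some of the terms in \eqref{H}, and let $K_Y$ be the sum of its terms contained in a set $Y$. Let $\mathcal O$ act on $X\subset Y$, and let all sites outside $Y$ on which $K$ acts be at distance at least $2am$ from $X$. Then, for integer $m\ge\zeta|s|$,
\begin{equation}\label{LR}
\bigl\|e^{isK}\mathcal Oe^{-isK}-e^{isK_Y}\mathcal Oe^{-isK_Y}\bigr\|\le|X|\,\|\mathcal O\|\,\frac{(\zeta|s|)^m}{m!}.
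\end{equation}

\section{Bounds for the depth\label{S-main}}

Our main result is the following estimate.

\begin{prop}\label{P-upper}
Fix $\eta\in(0,1)$. There are constants $C_0$ and $d_0$ with the following property. Let $d\ge d_0$ be an integer, $L\ge C_0d$ and $0\le t\le d^{1-\eta}$. Then for every Hamiltonian \eqref{H} there is a circuit of depth at most $C_0d$, with at most $C_0$ qubits per site, that simulates $e^{-itH}$ with error $n\,d^{-d}$.
\end{prop}

At fixed $t$ and $\varepsilon$, a matching lower bound is due to \cite{SWYYZ26}. To cover all values of $\varepsilon$ we use the following elementary version.

\begin{prop}\label{P-lower}
Let $t\ge1$ and $0<\varepsilon\le1/4$. Let $m$ be an integer such that $1\le m\le L/2$ and
\begin{equation}\label{m-cond}
(4m)^D(2m)^{2m}<\frac n{4\varepsilon}.
\end{equation}
Then there is a nearest-neighbor Hamiltonian \eqref{H} such that every circuit simulating $e^{-itH}$ with error $\varepsilon$ has depth at least $m$, whatever the number of ancillas.
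\end{prop}

Together these two statements determine the optimal depth.

\begin{prop}\label{P-main}
Fix $\eta\in(0,1)$. Let $t\ge1$, $0<\varepsilon\le1/4$ and $\Lambda=\log(nt/\varepsilon)$. Suppose that $L\ge C_1\Lambda/\log\Lambda$ with a sufficiently large constant $C_1$. Then for every Hamiltonian \eqref{H} the operator $e^{-itH}$ can be simulated with error $\varepsilon$, using $O(1)$ qubits per site, in depth
\begin{equation}\label{depth}
O\Bigl(\frac{\Lambda}{\log\Lambda}+t\Lambda^\eta\Bigr).
\end{equation}
If $t\le\Lambda^{1-\eta}$, then the smallest depth that suffices for all Hamiltonians \eqref{H} is $\Theta(\Lambda/\log\Lambda)$ as $\Lambda\to\infty$. In particular, it is $\Theta(\log n/\log\log n)$ at fixed $t$ and $\varepsilon$.
\end{prop}

\begin{proof}
We may assume that $d_0^{1-\eta}\ge2$. Let $d$ be the least integer such that $d\ge d_0$ and $d\log d\ge\Lambda$. Then $d=O(\Lambda/\log\Lambda)$. Divide the time into $\lceil t/d^{1-\eta}\rceil\le t$ equal intervals and apply Proposition~\ref{P-upper} to each of them. The total error is at most $tnd^{-d}\le\varepsilon$. The depth is $O(d+td^\eta)$, which gives \eqref{depth}.

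Let now $t\le\Lambda^{1-\eta}$. The bound \eqref{depth} with $\eta/2$ in place of $\eta$ is then $O(\Lambda/\log\Lambda)$. For the converse take $m=\lfloor\Lambda/(3\log\Lambda)\rfloor$. The logarithm of the l.h.s. of \eqref{m-cond} is at most $2\Lambda/3+o(\Lambda)$, and that of the r.h.s. is $\Lambda-o(\Lambda)$. Hence Proposition~\ref{P-lower} applies for large $\Lambda$.
\end{proof}

{\sl Remark.} The number of elementary gates is $O(n)$ times the depth. The condition on $L$ only says that the lattice is wider than the light cone of the circuit. A smaller lattice can be surrounded by idle sites.

\section{Derivation of the upper bound\label{S-upper}}

We first simulate $e^{-itH_Q}$ for a box $Q$ whose sides contain between $\ell$ and $4\ell$ sites. Here $\ell=\lambda d$, and the constant integer $\lambda$ will be chosen in section~\ref{S-end}. The constants in sections \ref{S-sweep}--\ref{S-sum} do not depend on $\lambda$, with two exceptions: the depth in Lemma~\ref{L-real}, which is proportional to $\ell$, and the threshold beyond which $d$ is called large.

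\subsection{Sweeps\label{S-sweep}}

Let $o$ and $o^*$ be the corners of $Q$ with the smallest and the largest coordinates. The \emph{height} of a site $x$ is the sum of the coordinates of $x-o$. Let $h^*$ be the height of $o^*$. We fix a lattice path $\gamma_0=o,\gamma_1,\dots,\gamma_{h^*}=o^*$ in which $\gamma_h$ has height $h$. It contains at least $\ell$ sites.

A \emph{sweep} is a product
\begin{equation}\label{sweep}
S=G_{h^*}\cdots G_1G_0,
\end{equation}
where $G_h$ is a circuit of depth at most $\rho$ whose gates have diameter at most $\rho$ and act on sites with heights in $[h-\rho,h+\rho]$. Here $\rho$ is a bounded parameter. For example, a single layer of gates is a sweep. Another example is the \emph{shift} along the path. It swaps qubits at $\gamma_0$ and $\gamma_1$, then at $\gamma_1$ and $\gamma_2$, and so on. The content of $\gamma_0$ goes to the end, and every other content moves one step towards $o$.

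We say that an operator $M$ has \emph{type $(J,w)$} if
\begin{equation}\label{type}
M=w\,\langle\vac|S_J\cdots S_1|\vac\rangle,
\end{equation}
where all the gates of the sweeps $S_j$ are contractions. The sweeps may act on a bounded number of additional \emph{work qubits} per site, and $|\vac\rangle$ is their all-zero state. We call $w$ the \emph{weight}. It can always be increased, by multiplying one gate by a number less than one. Evidently, $cM$ has type $(J,|c|w)$.

\begin{lemma}\label{L-calc}
Let $M_1$ and $M_2$ have types $(J_1,w_1)$ and $(J_2,w_2)$.
\begin{itemize}
\item[(i)] The product $M_1M_2$ has type $(J_1+J_2+1,\,w_1w_2)$. This requires no new work qubits and no increase of $\rho$.
\item[(ii)] The sum $M_1+M_2$ has type $(J_1+J_2+2,\,w_1+w_2)$.
\item[(iii)] If $f_x$ acts within a bounded distance of $x$ and $\|f_x\|\le\nu$, then $\sum_{x\in Q}f_x$ has type $(O(1),\,\nu|Q|)$.
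\item[(iv)] A circuit of bounded depth with gates $g$ has type $(O(1),\,\prod_g\|g\|)$.
\end{itemize}
Each of the rules (ii) and (iii) uses one more work qubit per site.
\end{lemma}

The next lemma turns a representation \eqref{type} into a unitary circuit.

\begin{lemma}\label{L-real}
Let $M$ have type $(J,2)$ with $J\le\ell$. Let $\|M-U\|\le\xi\le1$ for a unitary $U$. Then $U$ can be simulated with error $\sqrt{10\xi}$ by a circuit inside $Q$ of depth $O(\ell)$, with $O(1)$ qubits per site.
\end{lemma}

These lemmas are proved in appendices \ref{A-calc} and \ref{A-real}. Thus our task is to approximate $e^{-itH_Q}$ by $O(d)$ sweeps of total weight at most $2$.

\subsection{A polynomial product formula}

We may assume that the terms $h_x$ are traceless and have norm at most $2$, because subtracting the traces only changes $e^{-itH_Q}$ by a phase. We fix an integer $p$ such that
\begin{equation}\label{p}
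\eta(p+1)/2\ge2D+11.
\end{equation}

\begin{lemma}\label{L-poly}
There is a circuit $V(s)$ of bounded depth, with invertible gates polynomial in $s$, that has the following properties.
\begin{itemize}
\item[(i)] For $0\le s\le1$ every gate has norm at most $1+Cs^{p+1}$.
\item[(ii)] The operator $T(s)=V(s)^{-1}e^{-isH_Q}$ satisfies $T(0)=1$ and
\begin{equation}\label{ODE}
T'(s)=\Bigl(\sum_{k=p+1}^{P}s^{k-1}F_k\Bigr)T(s),\qquad F_k=\sum_{x\in Q}f_{k,x}.
\end{equation}
Here $P$ is bounded, $\|f_{k,x}\|\le C$, and $f_{k,x}$ acts within a bounded distance of $x$.
\end{itemize}
\end{lemma}

\begin{proof}
Expand $h_x$ in Pauli strings. For every non-trivial string $\mathcal X$ there is a string $\mathcal Y$ on the same sites that anticommutes with it. The two operators $(\mathcal X\pm i\mathcal Y)/2$ have square zero, and their sum is $\mathcal X$. Hence $-ih_x$ is a sum of a bounded number of operators $Y_c$ with $Y_c^2=0$ and bounded norms. Applying \eqref{Suz} to this sum we obtain
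\begin{equation}\label{g}
g_x(s)=\prod_\nu(1+a_\nu sY_{c_\nu})=e^{-ish_x}\pmod{s^{p+1}}.
\end{equation}
The inverse of $1+a_\nu sY_{c_\nu}$ is $1-a_\nu sY_{c_\nu}$. Therefore $g_x(s)$ and $g_x(s)^{-1}$ are both polynomials of bounded degree with bounded coefficients. By Taylor's formula, $\|g_x(s)-e^{-ish_x}\|\le C|s|^{p+1}$ for bounded real $s$.

Now split the terms of $H_Q$ into a bounded number of classes, so that the sets $X_x$ within one class are disjoint. Apply \eqref{Suz} to the sums over the classes. This gives a circuit of bounded depth with gates $e^{-ia_\nu sh_x}$. We define $V(s)$ by replacing each of these gates by $g_x(a_\nu s)$. Then (i) holds, and $T(s)=1\pmod{s^{p+1}}$.

Differentiating the definition of $T$ we find
\begin{equation}\label{F}
T'T^{-1}=-V^{-1}V'-iV^{-1}H_QV.
\end{equation}
Every summand in the r.h.s. is either $g^{-1}g'$ for a gate $g$, or a term $h_x$, conjugated by a circuit of bounded depth. All but a bounded number of gates cancel in this conjugation. Hence the summand has bounded support and is a polynomial in $s$ of bounded degree with bounded coefficients. A bounded number of summands is attached to each site. Finally, the l.h.s. of \eqref{F} vanishes modulo $s^p$, so the coefficients of $s^0,\dots,s^{p-1}$ cancel in the total sum. The remaining coefficients give \eqref{ODE}.
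\end{proof}

Set $\delta=t/d\le d^{-\eta}$ and $V=V(\delta)$. Iterating the integral form of \eqref{ODE} we obtain the exact expansion
\begin{equation}\label{Dyson}
T(\delta)=\sum_{m\ge0}T_m,\qquad
T_m=\sum_{k_1,\dots,k_m}\frac{\delta^{N_m}}{N_1\cdots N_m}\,F_{k_m}\cdots F_{k_1},
\end{equation}
where $N_j=k_1+\dots+k_j$ and $T_0=1$.

For large $d$ we have $|Q|\le d^{D+1}$. Then \eqref{p} implies
\begin{equation}\label{small}
|Q|^2\delta^{(p+1)/2}\le d^{-9}.
\end{equation}
In particular, for large $d$,
\begin{equation}\label{norms}
\|T_m\|\le\bigl(C|Q|\delta^{p+1}\bigr)^m\le d^{-8m},\qquad
\|V\|\le e^{C|Q|\delta^{p+1}}\le1+d^{-8}.
\end{equation}

\subsection{One time step}

The denominators in \eqref{Dyson} depend on the partial sums $N_j$. We record them in a counter. Place one new qubit at each of the sites $\gamma_0,\dots,\gamma_{\ell-1}$. Let $|N\rangle$ be the state in which only the qubit at $\gamma_N$ is excited. Define
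\begin{equation}\label{EZ}
E_k=\sum_{N=0}^{\ell-1-k}\frac{\sigma^+_{N+k}\sigma^-_N}{N+k},\qquad
Z=\sigma_0^+\sigma_0^-+\sigma_0^+\sum_{N=p+1}^{\ell-1}\delta^{N/2}\sigma_N^-.
\end{equation}
Then $E_k|N\rangle=(N+k)^{-1}|N+k\rangle$ if $N+k<\ell$. Also, $Z|N\rangle=\delta^{N/2}|0\rangle$ if $N=0$ or $p<N<\ell$. We introduce two operators on the system and the counter:
\begin{equation}\label{AB}
\A=V\otimes Z,\qquad \B=\sum_{k=p+1}^P\delta^{k/2}F_k\otimes E_k.
\end{equation}
Comparing with \eqref{Dyson} we see that, if $mP<\ell$, then
\begin{equation}\label{ABm}
\A\B^m\bigl(\psi\otimes|0\rangle\bigr)=VT_m\psi\otimes|0\rangle.
\end{equation}
Indeed, $\B^m$ produces the denominators and the factor $\delta^{N_m/2}$. The operator $Z$ supplies the other factor $\delta^{N_m/2}$ and resets the counter.

The power of $\delta$ has been split in this way to make both weights close to their ideal values. By Lemma~\ref{L-calc}, each of the operators $V$, $Z$ and $\B$ consists of $O(1)$ sweeps. Their weights are at most
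\[
e^{C|Q|\delta^{p+1}},\qquad 1+|Q|\delta^{(p+1)/2},\qquad C|Q|^2\delta^{(p+1)/2},
\]
respectively. Using \eqref{small} we conclude that, for large $d$,
\begin{equation}\label{wAB}
\A\ \text{ has type }\ (O(1),\,1+d^{-8}),\qquad \B\ \text{ has type }\ (O(1),\,d^{-8}).
\end{equation}

\subsection{Sum over the distributions of corrections\label{S-sum}}

We have $e^{-itH_Q}=(VT(\delta))^d$. Keeping at most $d$ corrections in total, we define
\begin{equation}\label{M}
M=\sum_{m_1+\dots+m_d\le d}VT_{m_d}\cdots VT_{m_1}.
\end{equation}
The number of sequences of non-negative integers $(m_1,\dots,m_d)$ with sum $m>d$ is $\binom{m+d-1}{m}\le4^m$. Hence, by \eqref{norms}, for large $d$,
\begin{equation}\label{trunc}
\|M-e^{-itH_Q}\|\le2\sum_{m>d}(4d^{-8})^m\le d^{-7d}.
\end{equation}

\begin{prop}\label{P-sum}
Let $\ell>Pd$. For large $d$ the operator $M$ has type $(J,2)$ with $J\le C_2d$, where $C_2$ does not depend on $\lambda$.
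\end{prop}

\begin{proof}
We add a second counter, which stores the number of steps that remain to be done. It consists of qubits at $\gamma_0,\dots,\gamma_d$. Let $|c)$ be its state with a single excitation at $\gamma_c$. Let $\Pi$ be the projector onto the excited state of its qubit at $\gamma_0$. Let $\Sigma$ be the operator $1-\Pi$ followed by the shift along $\gamma_0,\dots,\gamma_d$. Thus
\[
\Sigma|c)=|c-1)\quad(c\ge1),\qquad \Sigma|0)=0.
\]
The operators $\Pi$, $1-\Pi$ and $\Sigma$ have type $(O(1),1)$.

Set $\theta=d^{-4}$ and
\begin{equation}\label{rounds}
\begin{aligned}
M_{\rm I}&=\A\Sigma+\theta^{-1}\B(1-\Pi),\\
M_{\rm II}&=\Pi+\theta\,\A\Sigma+\B(1-\Pi).
\end{aligned}
\end{equation}
We claim that
\begin{equation}\label{key}
M=\langle0|(0|\;M_{\rm II}^{\,d}\,M_{\rm I}^{\,d}\;|0\rangle|d).
\end{equation}

Expand the r.h.s. into words of length $2d$ in the letters $\A$, $\B$ and $\Pi$, which act from right to left. A word contributes only if it contains exactly $d$ letters $\A$. Before the last $\A$ the second counter is positive, so $\Pi$ cannot occur. After it the counter is zero, so only $\Pi$ can occur. The contributing words are therefore
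\begin{equation}\label{words}
\Pi^{\,d-m}\,\A\B^{m_d}\cdots\A\B^{m_1},\qquad m=m_1+\dots+m_d\le d,
\end{equation}
and each of them occurs exactly once.

Suppose that $j$ of the $d$ letters coming from $M_{\rm I}^{\,d}$ are equal to $\B$. Then the other $d-j$ are equal to $\A$, and exactly $j$ letters $\A$ come from $M_{\rm II}^{\,d}$. Hence the coefficient of the word is $\theta^{-j}\theta^j=1$. Since $m_iP\le dP<\ell$, equation \eqref{ABm} converts \eqref{words} into the corresponding term of \eqref{M}. This proves \eqref{key}.

By \eqref{wAB} and Lemma~\ref{L-calc}, both $M_{\rm I}$ and $M_{\rm II}$ have type $(O(1),\,1+2d^{-4})$ for large $d$. So far the rules (ii) and (iii) have been applied only a bounded number of times. The long product in \eqref{key} uses only the rule (i), which needs no new qubits. It consists of $O(d)$ sweeps, and its weight is $(1+2d^{-4})^{2d}\le2$. Finally, the initial and final states of the counters differ from the all-zero state by two bit flips. Thus the counters can be included among the work qubits.
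\end{proof}

\subsection{The whole lattice\label{S-end}}

It remains to assemble the boxes. We use a decomposition of the kind introduced in \cite{Osb06,HHKL}. Since the time is not bounded in our case, we prove it in appendix~\ref{A-glue}.

\begin{lemma}\label{L-glue}
Let $L\ge2\ell$ and $\ell\ge2a(m+1)$, where $m\ge\zeta t$ is a positive integer. Then $e^{-itH}$ differs in norm by at most
\[
Cnt\,\frac{(\zeta t)^m}{m!}
\]
from a product of $3^D$ layers. Each layer is a product of operators $e^{\pm itH_Q}$ over disjoint boxes $Q$ whose sides contain between $\ell$ and $4\ell$ sites.
\end{lemma}

Take $m=\lceil3d/\eta\rceil$. Choose the constant $\lambda$ so that $\ell=\lambda d$ satisfies
\[
\ell>Pd,\qquad \ell\ge C_2d,\qquad \ell\ge2a(m+1).
\]
For large $d$ we have $m\ge\zeta t$ and
\[
\frac{(\zeta t)^m}{m!}\le\bigl(e\zeta d^{-\eta}\bigr)^m\le d^{-2\eta m/3}\le d^{-2d}.
\]
By Proposition~\ref{P-sum}, the estimate \eqref{trunc} and Lemma~\ref{L-real}, each operator $e^{-itH_Q}$ is simulated inside $Q$ in depth $O(d)$ with error $\sqrt{10}\,d^{-7d/2}\le d^{-2d}$. The same holds for $e^{itH_Q}$, on replacing $H$ by $-H$.

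The boxes of one layer are treated in parallel, and there are at most $3^Dn$ boxes in all. Hence the total depth is $O(d)$. The total error is at most $Cn(t+1)d^{-2d}\le nd^{-d}$ for large $d$. This proves Proposition~\ref{P-upper}. \qed

\section{Derivation of the lower bound\label{S-lower}}

We prove Proposition~\ref{P-lower} with the help of the state-transfer chain of \cite{CDEL04}. Place in $\mathcal L$ a regular array of
\[
q=\lfloor L/2m\rfloor^D\ge n(4m)^{-D}
\]
adjacent cubes of side $2m$. In the cube with lowest corner $y$ take the chain of sites $y+je_1$, $j=0,\dots,m$, with the Hamiltonian
\begin{equation}\label{chain}
\frac1{mt}\sum_{j=0}^{m-1}\sqrt{(j+1)(m-j)}\,\bigl(\sigma_j^+\sigma_{j+1}^-+\sigma_j^-\sigma_{j+1}^+\bigr).
\end{equation}
Every term has norm at most one. Let $H$ be the sum of these Hamiltonians over all the cubes.

On the states with one excitation, \eqref{chain} equals $2S_x/(mt)$, where $S_x$ is the spin operator for spin $m/2$. Therefore an excitation moves from the first site to the last one in time $t$ with probability
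\[
\beta=\sin^{2m}(1/m)\ge(2m)^{-2m}.
\]

We compare two inputs. The first is the all-zero state. In the second, the first site of every chain is excited. After the evolution we test whether at least one of the last sites is excited. For the exact evolution the probabilities of this event are $0$ and $1-(1-\beta)^q$.

Every last site is at distance at least $m$ from every first site. Hence a circuit of depth less than $m$ gives the same probability for the two inputs. If it satisfies \eqref{sim}, then this probability is within $\varepsilon$ of both exact values. It follows that
\[
e^{-q\beta}\ge(1-\beta)^q\ge1-2\varepsilon\ge e^{-4\varepsilon}.
\]
Thus $q\beta\le4\varepsilon$, which contradicts \eqref{m-cond}. \qed

\section*{Conclusion}

We have determined, up to a constant factor, the depth needed to simulate finite-range lattice Hamiltonians for times $1\le t\le\Lambda^{1-\eta}$. It equals $\Lambda/\log\Lambda$, which is the distance at which the tails of the evolution become negligible for the system as a whole. The circuit is explicit. Each of its gates is computed from a bounded number of terms $h_x$, the step $\delta$, and the position of the gate in its box and in the circuit.

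The restriction on time enters through \eqref{small}. The total weight of the corrections in a box must stay bounded, and with a product formula of fixed order this forces $\delta$ to be a negative power of $d$. For longer times we obtain only \eqref{depth}, with its factor $\Lambda^\eta$. The construction also relies on ancillas and on arbitrary two-qubit gates, and we have not tried to optimize its constants. We do not know whether the depth $\Lambda/\log\Lambda$ can be reached for every lattice Hamiltonian without ancillas.

\appendix

\section{Properties of sweeps}

\subsection{Preparation of two states\label{A-states}}

For $x\ne o$ define the \emph{parent} of $x$ as $x-e_i$, where $i$ is the first coordinate in which $x$ differs from $o$. This makes $Q$ a tree with root $o$. Every site has at most $D$ children, and their height exceeds its own by one. Take one qubit at every site. As in the sequential preparation of \cite{SSVCW05}, the following two states are obtained from the all-zero state by one unitary sweep.

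{\sl The state $\alpha|0\cdots0\rangle+\alpha'|1\cdots1\rangle$.} We rotate the qubit at $o$. Then, in the order of increasing height, we apply a controlled NOT from every site to its children.

{\sl The state $|W\rangle=|Q|^{-1/2}\sum_x\sigma_x^+|0\cdots0\rangle$.} Let $n_x$ be the size of the subtree with root $x$. We excite the qubit at $o$. Then, in the order of increasing height, we apply a unitary to each site $x$ and its children. This unitary fixes their all-zero state. It leaves an excitation at $x$ in place with amplitude $n_x^{-1/2}$, and moves it to a child $y$ with amplitude $(n_y/n_x)^{1/2}$. The excitation ends at every site with amplitude $|Q|^{-1/2}$.

The reflection through the center of $Q$ reverses the heights, and taking the adjoint reverses the order of the gates. Hence the reflected adjoint of a sweep is a sweep. Both states above are invariant under the reflection. Therefore their dual vectors have the form $\langle0\cdots0|S$ with a unitary sweep $S$.

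\subsection{Depth of a product of sweeps\label{A-depth}}

A product of $J$ unitary sweeps can be implemented in depth $O(J+\ell)$. To see this, execute the factor $G_h$ of the $j$-th sweep at stage $h+(2\rho+1)j$.

Two factors $G_h$ and $G_{h'}$ can share a site only if $|h-h'|\le2\rho$. In this case the factor from the earlier sweep is executed strictly earlier. The order within each sweep is also preserved. Hence the product is unchanged, and the factors executed at one stage act on disjoint sites. There are $O(J+h^*)=O(J+\ell)$ stages.

Each stage splits into a bounded number of layers whose gates lie in disjoint sub-boxes of bounded size. A unitary on such a sub-box is a product of a bounded number of elementary gates inside it \cite{Bar95}. Thus each stage has bounded depth.

\section{Some proofs}

\subsection{Proof of Lemma~\ref{L-calc}\label{A-calc}}

For (i), use the same work qubits for both factors and insert $|\vac\rangle\langle\vac|$ between them. This projector is one layer of contractions. For (iv), divide every gate by its norm and regard every layer as a sweep.

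For (ii), add one qubit per site and prepare the state
\[
|\chi\rangle=\frac{\sqrt{w_1}\,|0\cdots0\rangle+\sqrt{w_2}\,|1\cdots1\rangle}{\sqrt{w_1+w_2}}.
\]
Apply the sweeps of $M_1$, with every gate controlled by the value $0$ of the new qubit at one of its sites. Then apply the sweeps of $M_2$, controlled in the same way by the value $1$. A controlled contraction is a contraction. Applying $\langle\chi|$ and $\langle\vac|$ we obtain $(M_1+M_2)/(w_1+w_2)$. By appendix~\ref{A-states}, the vectors $|\chi\rangle$ and $\langle\chi|$ cost one sweep each.

For (iii), add one qubit per site and use the identity
\[
\langle W|\prod_{x\in Q}\Bigl(|0\rangle\langle0|_x\otimes1+|1\rangle\langle1|_x\otimes\frac{f_x}{\nu}\Bigr)|W\rangle
=\frac1{\nu|Q|}\sum_{x\in Q}f_x.
\]
It holds for any order of the factors, because exactly one of the new qubits is excited. Hence the product can be arranged in a bounded number of layers. \qed

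\subsection{Proof of Lemma~\ref{L-real}\label{A-real}}

We first construct a unitary circuit $\mathcal W$ of depth $O(\ell)$ such that
\begin{equation}\label{block}
\langle0|\mathcal W|0\rangle=M/2,
\end{equation}
where $|0\rangle$ refers to all its ancillas, including the work qubits. The ancillas are recycled in the spirit of the compression gadget of \cite{LW18}.

Every contraction $g$ is the upper left block of the unitary
\[
\begin{pmatrix}g&(1-gg^\dagger)^{1/2}\\(1-g^\dagger g)^{1/2}&-g^\dagger\end{pmatrix},
\]
which acts on one more qubit. We call it a \emph{dilation qubit} and place it at one of the sites of $g$. Within one sweep, different gates get different dilation qubits. This needs a bounded number of them per site. All the sweeps use the same set of dilation qubits. Denote the resulting unitary sweeps by $\widehat S_j$.

Place a \emph{flag} qubit at every site of the path $\gamma$. Place a qubit $b_x$ at every site $x\ne o^*$, and let $b_{o^*}$ denote the flag qubit at $o^*$. Consider the reflection of the tree of appendix~\ref{A-states}. Its root is $o^*$, and the children of a site now lie below it.

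The \emph{test} is the following unitary sweep. For each $x$, in the order of increasing height, we flip $b_x$ if all the dilation qubits at $x$ are $0$ and $b_y=1$ for all children $y$ of $x$. Then we flip $b_y$ for all these children. Suppose that initially all $b_x$ are $0$. By induction along the tree, the test sets the flag to $1$ if and only if all the dilation qubits are $0$. In that case it also returns all the other $b_x$ to $0$.

For $j=1,\dots,J$ we apply $\widehat S_j$, then the test, and then the shift of the flags along $\gamma$. Since $J\le\ell$, every test receives a fresh flag in the state $0$. Afterwards this flag is only moved. At the end we flip the $J$ used flags. This defines $\mathcal W$, and its depth is $O(\ell)$ by appendix~\ref{A-depth}.

The final projection on the $j$-th flag may be moved to the moment just after the $j$-th test. There it selects the value $1$. By induction on $j$, the dilation qubits and the qubits $b_x$ are zero before $\widehat S_j$. The projection then replaces $\widehat S_j$ by $S_j$ and leaves these qubits in the zero state again. Together with \eqref{type} this proves \eqref{block}.

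We now apply oblivious amplitude amplification \cite{BCCKS14,BCCKS15}. Let $\mathcal R=1-2|0\rangle\langle0|$ act on the ancillas of $\mathcal W$. It has depth $O(\ell)$: we compute along the tree, in separate clean qubits, whether all these ancillas are zero, apply a sign at the root, and undo the computation. Set
\[
\mathcal C=-\mathcal W\mathcal R\mathcal W^\dagger\mathcal R\mathcal W.
\]
Expanding the two reflections and using \eqref{block} we find
\[
\langle0|\mathcal C|0\rangle=\tfrac12\bigl(3M-MM^\dagger M\bigr).
\]
Since $\|MM^\dagger M-U\|\le(1+\xi)^3-1\le7\xi$, the r.h.s. is within $5\xi$ of $U$. The operator $\mathcal C$ is unitary. Therefore, for a unit vector $\psi$,
\[
\bigl\|\mathcal C(\psi\otimes|0\rangle)-U\psi\otimes|0\rangle\bigr\|^2
=2-2\,{\rm Re}\bigl\langle U\psi,\langle0|\mathcal C|0\rangle\psi\bigr\rangle\le10\xi .
\]
This is the required bound. \qed

\subsection{Proof of Lemma~\ref{L-glue}\label{A-glue}}

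Write $U_Y=e^{-itH_Y}$. Let $Q$ be a box whose side in some direction contains at least $2\ell$ sites. Cut it perpendicularly to this direction into slabs $Q_j$ of thickness between $2\ell$ and $4\ell$. For each cut $c$, let $Y_c^-$ and $Y_c^+$ be the slabs of thickness $\ell$ on its two sides, and let $Y_c=Y_c^-\cup Y_c^+$. The sets $Y_c$ are disjoint. We show that
\begin{equation}\label{cut}
\Bigl\|U_Q-\prod_jU_{Q_j}\cdot\prod_cU^\dagger_{Y_c^-}U^\dagger_{Y_c^+}\cdot\prod_cU_{Y_c}\Bigr\|
\le C|Q|\,t\,\frac{(\zeta t)^m}{m!}.
\end{equation}

Put $K=\sum_jH_{Q_j}$. Let $I_c$ be the sum of the terms of $H_Q$ that cross the cut $c$. Then
\[
H_Q=K+\sum_cI_c,\qquad H_{Y_c}=K_{Y_c}+I_c,\qquad K_{Y_c}=H_{Y_c^-}+H_{Y_c^+}.
\]
The unitary families
\[
e^{isK}e^{-isH_Q}\qquad\text{and}\qquad\prod_ce^{isK_{Y_c}}e^{-isH_{Y_c}}
\]
are generated, respectively, by the time-dependent Hamiltonians
\[
\sum_ce^{isK}I_ce^{-isK}\qquad\text{and}\qquad\sum_ce^{isK_{Y_c}}I_ce^{-isK_{Y_c}}.
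\]
Every term of $I_c$ is at distance at least $\ell-2a\ge2am$ from $Q\setminus Y_c$, and there are at most $|Q|$ such terms in all. By \eqref{LR}, the two Hamiltonians differ by at most $C|Q|(\zeta t)^m/m!$ for $0\le s\le t$. The difference of two unitary evolutions is bounded by the time integral of the difference of their generators. This gives \eqref{cut}.

Apply \eqref{cut} to $Q=\mathcal L$ in the first direction. Then apply it, or its adjoint, to every resulting factor in the second direction, and continue up to the direction $D$. Each step triples the number of layers and brings one more side of every box into the range $[\ell,4\ell]$. The boxes of one layer are disjoint, so their sizes add up to at most $n$. Summing the errors we obtain the lemma. \qed

\begin{thebibliography}{99}

\bibitem{LR72} E. H. Lieb, D. W. Robinson, {\sl The finite group velocity of quantum spin systems}, Comm. Math. Phys. {\bf 28} (1972) 251--257.

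\bibitem{Llo96} S. Lloyd, {\sl Universal quantum simulators}, Science {\bf 273} (1996) 1073--1078.

\bibitem{Suz91} M. Suzuki, {\sl General theory of fractal path integrals with applications to many-body theories and statistical physics}, J. Math. Phys. {\bf 32} (1991) 400--407.

\bibitem{CS19} A. M. Childs, Y. Su, {\sl Nearly optimal lattice simulation by product formulas}, Phys. Rev. Lett. {\bf 123} (2019) 050503.

\bibitem{HHKL} J. Haah, M. B. Hastings, R. Kothari, G. H. Low, {\sl Quantum algorithm for simulating real time evolution of lattice Hamiltonians}, Proc. FOCS (2018) 350--360, \texttt{arXiv:1801.03922}.

\bibitem{Osb06} T. J. Osborne, {\sl Efficient approximation of the dynamics of one-dimensional quantum spin systems}, Phys. Rev. Lett. {\bf 97} (2006) 157202.

\bibitem{MDK26} K. Murota, J. W. Dai, B. Koczor, {\sl Product formulae with exponentially improved overhead}, \texttt{arXiv:2611.37887}.

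\bibitem{SWYYZ26} Z. Shen, Y. Wu, P. Yao, X. Yuan, Y. Zhang, {\sl Toward an optimal quantum algorithm for geometrically local Hamiltonian simulation}, \texttt{arXiv:2610.01839}.

\bibitem{BCCKS14} D. W. Berry, A. M. Childs, R. Cleve, R. Kothari, R. D. Somma, {\sl Exponential improvement in precision for simulating sparse Hamiltonians}, Proc. STOC (2014) 283--292.

\bibitem{LC17} G. H. Low, I. L. Chuang, {\sl Optimal Hamiltonian simulation by quantum signal processing}, Phys. Rev. Lett. {\bf 118} (2017) 010501.

\bibitem{CW12} A. M. Childs, N. Wiebe, {\sl Hamiltonian simulation using linear combinations of unitary operations}, Quantum Inf. Comput. {\bf 12} (2012) 901--924.

\bibitem{BCCKS15} D. W. Berry, A. M. Childs, R. Cleve, R. Kothari, R. D. Somma, {\sl Simulating Hamiltonian dynamics with a truncated Taylor series}, Phys. Rev. Lett. {\bf 114} (2015) 090502.

\bibitem{ZSJZ25} P. Zeng, J. Sun, L. Jiang, Q. Zhao, {\sl Simple and high-precision Hamiltonian simulation by compensating Trotter error with linear combination of unitary operations}, PRX Quantum {\bf 6} (2025) 010359.

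\bibitem{BN16} D. W. Berry, L. Novo, {\sl Corrected quantum walk for optimal Hamiltonian simulation}, Quantum Inf. Comput. {\bf 16} (2016) 1295--1317.

\bibitem{CDEL04} M. Christandl, N. Datta, A. Ekert, A. J. Landahl, {\sl Perfect state transfer in quantum spin networks}, Phys. Rev. Lett. {\bf 92} (2004) 187902.

\bibitem{SSVCW05} C. Sch\"on, E. Solano, F. Verstraete, J. I. Cirac, M. M. Wolf, {\sl Sequential generation of entangled multiqubit states}, Phys. Rev. Lett. {\bf 95} (2005) 110503.

\bibitem{Bar95} A. Barenco et al., {\sl Elementary gates for quantum computation}, Phys. Rev. A {\bf 52} (1995) 3457--3467.

\bibitem{LW18} G. H. Low, N. Wiebe, {\sl Hamiltonian simulation in the interaction picture}, \texttt{arXiv:1805.00675}.

\end{thebibliography}
\end{document}
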